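\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\curves}{\mathcal{C}}
\newcommand{\Csep}{\mathcal{C}^{\mathrm{sep}}}
\newcommand{\Cprim}{\mathcal{C}^{\mathrm{prim}}}
\newcommand{\rose}{\mathbf{R}}
\newcommand{\free}{\mathbf{F}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\comp}{\mathcal{X}}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\nf}{^{\mathrm{nf}}}
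\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\supp}{supp}

\title{Flats and components of the separability complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eastham proved that the separability complex of the rose is nonhyperbolic, and Chu, Domat, Gao, Prasanna, and Wright found quasi-flats of every finite dimension in it. We show that every component of the separability complex of every finite regular cover of the rose contains an isometric copy of the infinite-dimensional Hamming graph, and hence of the one-skeleton of every countable CAT(0) cube complex. We also show that no component embeds quasi-isometrically in $L^1$. Finally, in every rank $n\geq 2$, we construct covers whose separability complexes have arbitrarily many components. Thus a finite-index normal subgroup of $\free_n$ need not be generated by its separable elements, which answers a question of Eastham. The same construction shows that lifts of nonfilling curves need not generate the integral homology of a finite cover of a surface. This answers the integral form of a question of Kent, and a question of Boggi, Putman, and Salter.
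\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$, and let $\free_n=\langle x_1,\ldots,x_n\rangle$ be the fundamental group of the rose $\rose_n$. We write $\Csep$ for the union of the proper free factors of $\free_n$ and call its elements \emph{separable}. Let $\Gamma\to\rose_n$ be a finite regular cover with fundamental group $N$. The \emph{separability complex} $\SC(\Gamma)$, introduced by Eastham \cite{Eastham}, is a graph whose vertices are the $\free_n$-conjugacy classes of elements of $N$. Its edges join $[v]$ to $[v\alpha]$ for $v\in N$ and nontrivial $\alpha\in N\cap\Csep$. We denote its path metric by $d_\Gamma$. This paper concerns two questions about $\SC(\Gamma)$.

\begin{question}\label{q:geometry}
Which metric spaces embed in the components of $\SC(\Gamma)$?
\end{question}

\begin{question}[{\cite[Question 1.1]{Eastham}}]\label{q:connected}
Must $N\cap\Csep$ generate $N$? Equivalently, must $\SC(\Gamma)$ be connected?
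\end{question}

The main theorems of \cite{Eastham} say that the components of $\SC(\Gamma)$ have infinite diameter and that $\SC(\rose_n)$ is nonhyperbolic. Chu, Domat, Gao, Prasanna, and Wright \cite{CDGPW} strengthened the second theorem. For each $m$, they embed $\Z^m$ quasi-isometrically in $\SC(\rose_n)$ and in the Cayley graph $\Cay(\free_n,\Csep)$, with constants depending on $m$. They also raise the problem of finding other spaces that embed in such Cayley graphs.

Our first theorem gives embeddings that are isometric and infinite-dimensional, and it applies to every component for every cover. The \emph{Hamming graph} $\Ham$ has as vertices the finitely supported sequences of integers, two of which are adjacent if they differ in exactly one coordinate.

\begin{restatable}{thm}{hammingtheorem}\label{thm:hamming}
Let $\Gamma$ be a finite regular cover of $\rose_n$. Every component of $\SC(\Gamma)$ contains an isometrically embedded copy of $\Ham$.
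\end{restatable}

\noindent The sequences of zeros and ones span the \emph{infinite cube} in $\Ham$. The one-skeleton of any countable CAT(0) cube complex embeds isometrically in this cube: send a vertex to the set of hyperplanes separating it from a base vertex. In particular, every component contains an isometric copy of $\bigoplus_{i=1}^\infty\Z$ with the $\ell^1$ metric, so every component is nonhyperbolic and has infinite asymptotic dimension.

The Hamming graph, and with it all of these cube complexes, embeds in $L^1$. Our second theorem shows that the components themselves do not. The \emph{edit distance} $\ed(u,v)$ between two strings is the least number of insertions, deletions, and substitutions of single letters that turns $u$ into $v$.

\begin{restatable}{thm}{edittheorem}\label{thm:edit}
Let $\Gamma$ be a finite regular cover of $\rose_n$ and let $\comp$ be a component of $\SC(\Gamma)$. For every $k\geq 1$ there is a map $f$ from $\{0,1\}^k$ to the vertices of $\comp$ such that
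\[
\ed(u,v)\leq d_\Gamma(f(u),f(v))\leq(24n+30)\ed(u,v).
\]
Consequently, $\comp$ does not embed quasi-isometrically in any $L^1$ space.
\end{restatable}

\noindent Let $\Cprim$ be the set of primitive elements of $\free_n$. Let $\free_\infty$ be the free group of countably infinite rank, with the bi-invariant word metric given by all conjugates of the basis elements and their inverses.

\begin{restatable}{cor}{cayleycorollary}\label{cor:cayley}
The Hamming graph embeds isometrically in $\Cay(\free_n,\Csep)$, and the infinite cube embeds isometrically in $\Cay(\free_n,\Cprim)$. There is a homomorphism $\free_\infty\to\free_n$ that is a bi-Lipschitz embedding into both Cayley graphs. Neither Cayley graph embeds quasi-isometrically in an $L^1$ space.
\end{restatable}

By \cite[Section 3.2]{CDGPW}, the graph $\Cay(\free_n,\Csep)$ embeds quasi-isometrically in the edge splitting graph of $\free_{n+1}$. That graph, in which Sabalka and Savchuk \cite{SS} found quasi-flats of every finite dimension, therefore contains a quasi-isometric copy of $\Ham$ and has no quasi-isometric embedding in $L^1$.

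The lower bounds in \cite{CDGPW} come from quasimorphisms. Ours come from cutting planar surfaces. This is in the spirit of Eastham's count of the boundary arcs of a diagram, and goes back to Culler \cite{Culler}. Calegari and Walker \cite{CW} combine surfaces with small cancellation in a similar way to find isometries for stable commutator length. We use words that Whitehead's lemma forbids inside separable words, as do \cite{BST,BM,Eastham,CDGPW}; our markers are variants of the words used in \cite{CDGPW}. For the bi-invariant word metric on $\free_2$, which dominates the metric studied here, Brandenbursky, Gal, K\k{e}dra, and Marcinkowski \cite{BGKM} embed trees isometrically, and we borrow from them the idea of spanning a cube by conjugates of a single generator. The relation between edit distance and bi-invariant word metrics appears in \cite[Section 4]{Polymath}.

We turn to Question~\ref{q:connected}. Write $\HH_1\sep(\Gamma;\Z)$ for the subgroup of $\HH_1(\Gamma;\Z)$ generated by the classes of elements of $N\cap\Csep$. For a finite cover $\widetilde\Sigma$ of a surface $\Sigma$, write $\HH_1\nf(\widetilde\Sigma;\Z)$ for the subgroup generated by closed curves with nonfilling image in $\Sigma$. Eastham asks whether $\HH_1\sep(\Gamma;\Z)$ is always the whole homology group. She also records as open the corresponding question for $\HH_1\nf(\widetilde\Sigma;\Z)$, which originates with Kent \cite{Kent}.

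It is known that lifts of primitive elements, or of simple closed curves, can fail to generate the homology of a finite cover \cite{FH,KS,MP,Klukowski}. Malestein and Putman \cite[Theorem C]{MP} prove this, with rational coefficients, for powers of the elements in any finite union of $\Aut(\free_n)$-orbits. Since separable elements of $\free_2$ are powers of primitive elements, the answer to Question~\ref{q:connected} is negative for $n=2$. In higher rank there is no rational obstruction. Indeed, Boggi, Putman, and Salter \cite{BPS} prove that lifts of curves lying in pairs of pants span the rational homology of every finite cover of a surface, and such curves are separable on a sphere with at least four holes. We show that nevertheless every finite group occurs as an obstruction, and that this remains true for any finite union of orbits of finitely generated subgroups of infinite index.

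\begin{restatable}{thm}{quotienttheorem}\label{thm:quotient}
Let $\pi$ be $\free_n$ or the fundamental group of a closed oriented surface of genus at least two. Let $H_1,\ldots,H_r$ be finitely generated subgroups of infinite index in $\pi$, and put
\[
\curves=\bigcup_{i=1}^r\ \bigcup_{\varphi\in\Aut(\pi)}\varphi(H_i).
\]
For every finite group $G$ and every finite-index subgroup $K$ of $\pi$, there are a finite-index characteristic subgroup $N$ of $\pi$ contained in $K$ and a surjective homomorphism $N\to G$ that is trivial on $N\cap\curves$.
\end{restatable}

\begin{restatable}{cor}{freecorollary}\label{cor:free}
Let $n\geq 2$, let $k\geq1$, and let $A$ be a finite abelian group. Every finite connected cover of $\rose_n$ is covered by a finite characteristic cover $\Gamma\to\rose_n$ such that $\SC(\Gamma)$ has more than $k$ components and $\HH_1(\Gamma;\Z)/\HH_1\sep(\Gamma;\Z)$ surjects onto $A$.
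\end{restatable}

\begin{restatable}{cor}{surfacecorollary}\label{cor:surface}
Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$, and let $A$ be a finite abelian group. Every finite connected cover of $\Sigma$ is covered by a finite characteristic cover $\widetilde\Sigma\to\Sigma$ such that $\HH_1(\widetilde\Sigma;\Z)/\HH_1\nf(\widetilde\Sigma;\Z)$ surjects onto $A$.
\end{restatable}

\noindent So both of Eastham's questions, and the integral form of Kent's question, have negative answers. On a closed surface of genus at least two, a curve lying in a pair of pants is nonfilling. Hence the theorem of Boggi, Putman, and Salter fails over $\Z$, which answers \cite[Question 1.7]{BPS}. As explained in \cite{Eastham}, generation by nonfilling curves was proposed as a route to the congruence subgroup property in genus two. Corollary~\ref{cor:surface} shows that such generation fails on a cofinal family of covers. It has no bearing on the truth of the congruence subgroup property itself.

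\subsection*{Outline}
Section~\ref{sec:background} collects what we need about invariant norms, planar surfaces, and Whitehead graphs. Theorems~\ref{thm:hamming} and~\ref{thm:edit} and Corollary~\ref{cor:cayley} are proved in Section~\ref{sec:geometry}. Section~\ref{sec:connectivity}, which can be read on its own, gives two explicit disconnected separability complexes and then proves Theorem~\ref{thm:quotient} and its corollaries.

\section{Background}\label{sec:background}

A \emph{syllable} of a reduced word, or of a reduced cyclic word, is a maximal subword that is a power of one generator. A word is \emph{positive} if it involves no inverses of generators. Subwords of cyclically reduced words are always read cyclically.

\subsection{Invariant norms}
Let $S$ be a subset of a group $G$ that is closed under inversion and conjugation. Let $|g|_S$ be the least number of elements of $S$ whose product is $g$, with $|g|_S=\infty$ if there is no such product. Define
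\[
\nu_S(g,h)=\min_{c\in G}|gchc^{-1}|_S.
\]
This function is symmetric and depends only on the conjugacy classes of $g$ and $h$. It satisfies $\nu_S(g,1)=|g|_S$ and
\begin{equation}\label{eq:triangle}
\nu_S(gg',h)\leq\nu_S(g,h)+|g'|_S,\qquad \nu_S(gg',h)\leq|g|_S+\nu_S(g',h).
\end{equation}
We abbreviate $\nu_{\Csep}$ to $\nu_{\mathrm{sep}}$. The set $N\cap\Csep$ is invariant under conjugation in $\free_n$, so paths in $\SC(\Gamma)$ from $[v]$ to $[w]$ correspond to expressions for conjugates of $w$ as $v$ times a product of elements of $N\cap\Csep$. Thus
\begin{equation}\label{eq:distance}
d_\Gamma([v],[w])=\nu_{N\cap\Csep}(v^{-1},w)\geq\nu_{\mathrm{sep}}(v^{-1},w).
\end{equation}

\subsection{Planar surfaces}\label{sec:planar}
Let $w_1,\ldots,w_r$ be elements of a free group of finite rank. Some product of conjugates of $w_1,\ldots,w_r$ is trivial if and only if there is a map from an oriented sphere $P$ with $r$ holes to the rose whose oriented boundary loops represent $w_1,\ldots,w_r$. A boundary component representing the identity can be capped off, so suppose that all the $w_j$ are nontrivial and that $r\geq 1$.

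Homotope the map so that the boundary components spell cyclically reduced words and the map is transverse to the midpoints of the petals. The preimage of the midpoints is a properly embedded one-manifold. We ignore its closed components and call the others the \emph{arcs} of $P$. The map is constant on each arc. Every boundary letter contains exactly one endpoint of an arc, and since $P$ is oriented, the letters at the two ends of an arc are mutually inverse. We call these two letters \emph{partners}.

A \emph{corner} is a segment of $\partial P$ between consecutive endpoints of arcs. Cut $P$ along all of its arcs. A resulting piece is a \emph{rectangle} if it is a disk with exactly two corners, and a corner is \emph{singular} if it does not belong to a rectangle.

\begin{lemma}\label{lem:corners}
There are at most $6(r-2)$ singular corners. If a subword $u$ of a boundary word has no singular corner between two of its consecutive letters, then the partners of its letters form an occurrence of $u^{-1}$ in a boundary word, with the order of the letters reversed.
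\end{lemma}

\begin{proof}
Suppose there are $a$ arcs, and hence $2a$ corners. Let $c(R)\geq1$ be the number of corners of a piece $R$. Cutting along an arc raises the Euler characteristic by one, so
\[
\sum_R\Big(\frac{c(R)}2-\chi(R)\Big)=a-(2-r+a)=r-2.
\]
No piece is a disk with one corner, since adjacent boundary letters are never mutually inverse. Rectangles contribute zero to the sum. Every other piece is a disk with $c(R)\geq 3$ or has $\chi(R)\leq0$, and so contributes at least $c(R)/6$. This proves the first statement.

If the corner running from a letter $x$ to the next letter $y$ lies in a rectangle, then the other corner of that rectangle runs, in the boundary orientation, from the partner of $y$ to the partner of $x$. Applying this along $u$ proves the second statement.
\end{proof}

\subsection{Whitehead graphs}
The \emph{Whitehead graph} of a cyclically reduced word $w\in\free_n$ has vertices $x_1^{\pm1},\ldots,x_n^{\pm1}$, and an edge joining $x$ to $y^{-1}$ for each subword $xy$ of $w$ of length two. We use Whitehead's lemma in the following form.

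\begin{thm}[{\cite[Theorem 2.4]{Stallings}}]\label{thm:whitehead}
A cyclically reduced word whose Whitehead graph is connected and has no cut vertex is not separable.
\end{thm}

\section{Geometry of the components}\label{sec:geometry}

Throughout this section, fix a finite regular cover $\Gamma\to\rose_n$ with fundamental group $N$, and a component $\comp$ of $\SC(\Gamma)$. Let $E$ be the free group with basis $s,t_0,t_1,t_2,\ldots$, and let $T\subset E$ consist of all conjugates of the letters $t_i^{\pm1}$ and of the nontrivial powers of $s$. We refer to the $t_i^{\pm 1}$ as \emph{$t$-letters}. The argument has four steps.

\begin{enumerate}[wide, labelindent=0pt]
\item[{\bf Step 1:}] We define a homomorphism $\kappa\colon E\to N$. The word $\kappa(t_i)$ carries twelve markers, each of which identifies its own position and cannot occur in a separable cyclic word.
\item[{\bf Step 2:}] We show that $\kappa$ does not decrease distances between conjugacy classes. On a planar surface, either some marker is matched with its inverse and we can cut and induct, or every marker contains a singular corner and the surface has many holes.
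\item[{\bf Step 3:}] We find the Hamming graph among the conjugacy classes of $E$.
\item[{\bf Step 4:}] We do the same for edit distance.
\end{enumerate}

\subsection{Step 1: Marked words}
Let $N\sep$ be the subgroup generated by $N\cap\Csep$. It is normal in $\free_n$. Put $q=2[\free_n:N]$ and $y_j=x_j^q$. Then $q\geq2$, and all powers of the $y_j$ lie in $N\cap\Csep$.

Choose a vertex $[w]$ of $\comp$, and write the image of $w$ in
\[
\free_n/\langle\langle y_1,\ldots,y_n\rangle\rangle=\Z/q*\cdots*\Z/q
\]
in normal form. This gives a positive word $z\in wN\sep$, possibly empty, all of whose syllables have exponent less than $q$. Every element of $zN\sep$ represents a vertex of $\comp$.

For $i\geq0$ and $1\leq j\leq12$, let $p_{i,j}=24i+2j-1$. These are distinct positive odd numbers. Define the \emph{markers}
\[
\mu_{i,j}=y_1\,y_2^{p_{i,j}}\,y_3\cdots y_n\,y_1,
\]
where $y_3\cdots y_n$ is empty if $n=2$. Let $z_0=z$, let $z_i$ be empty for $i\geq1$, and set
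\[
\beta_i=\mu_{i,1}\mu_{i,2}\cdots\mu_{i,12}\,z_i\,y_1,\qquad c_i=y_2^{2i+2}\,\beta_i\,y_2^{2i+2}.
\]
Each $\beta_i$ is a positive word beginning and ending with $x_1$. Let $e$ be the order of $x_1$ in $\free_n/N$, and define
\[
\kappa\colon E\to N,\qquad\kappa(s)=x_1^e,\quad\kappa(t_i)=c_i.
\]
All powers of $\kappa(s)$ lie in $N\cap\Csep$, and $c_0\in zN\sep$. For $i\geq 1$, the word $c_i$ is a product of $12(n+1)+3$ powers of the $y_j$, so
\begin{equation}\label{eq:upper}
|c_i|_{N\cap\Csep}\leq12n+15\qquad(i\geq1).
\end{equation}
In particular,
\begin{equation}\label{eq:component}
[\kappa(t_0g)]\text{ is a vertex of }\comp\text{ for every }g\in\langle s,t_1,t_2,\ldots\rangle.
\end{equation}

\begin{lemma}\label{lem:markers}
\leavevmode
\begin{enumerate}
\item No word $\mu_{i,j}^{\pm1}$ occurs in a cyclically reduced separable word.
\item Let $g\in E$ be cyclically reduced, and write out $\kappa(g)$ by substitution. Its cyclic reduction is obtained without cancelling any letter of the subwords $\beta_i^{\pm1}$. For $\epsilon=\pm1$, the only occurrences of $\mu_{i,j}^{\epsilon}$ in the cyclic reduction are the evident ones, one for each letter $t_i^\epsilon$ of $g$.
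\end{enumerate}
\end{lemma}

\begin{proof}
A marker contains each of the words $x_1^2,\ldots,x_n^2$ and $x_1x_2,\ldots,x_{n-1}x_n,x_nx_1$. The Whitehead graph of a cyclically reduced word containing a marker therefore contains the cycle
\[
x_1^{-1},\ x_1,\ x_2^{-1},\ x_2,\ \ldots,\ x_n^{-1},\ x_n,\ x_1^{-1},
\]
which passes through every vertex. Theorem~\ref{thm:whitehead} gives (1), since $\Csep$ is closed under inversion.

Statement (2) is clear if $g$ is a power of $s$. Otherwise, consider cyclically consecutive $t$-letters $t_i^\epsilon$ and $t_{i'}^{\epsilon'}$ of $g$, separated by $s^a$. (They are the same letter if $g$ has only one $t$-letter.) Between $\beta_i^\epsilon$ and $\beta_{i'}^{\epsilon'}$ we read
\[
y_2^{\epsilon(2i+2)}\,x_1^{ea}\,y_2^{\epsilon'(2i'+2)}.
\]
If $a\neq0$, this word is reduced. If $a=0$, it reduces to an even power of $y_2$, which is nontrivial because $g$ is cyclically reduced. In both cases the result begins and ends with $x_2^{\pm1}$, so there is no further cancellation.

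In the resulting cyclic word, an $x_2$-syllable outside the evident markers either has exponent an even multiple of $q$, or lies in a copy of $z^{\pm1}$ and has length less than $q$. Any occurrence of $\mu_{i,j}^\epsilon$ contains an entire $x_2$-syllable of exponent $\epsilon qp_{i,j}$. Since the $p_{i,j}$ are odd and distinct, this syllable belongs to an evident copy of $\mu_{i,j}^\epsilon$, and the two occurrences coincide.
\end{proof}

\subsection{Step 2: The lower bound}

\begin{prop}\label{prop:lower}
For all $g,h\in E$, we have $\nu_T(g,h)\leq\nu_{\mathrm{sep}}(\kappa(g),\kappa(h))$.
\end{prop}

\begin{proof}
We may assume that $g$ and $h$ are cyclically reduced. Let $\ell=\nu_{\mathrm{sep}}(\kappa(g),\kappa(h))$, and induct on the total number $b$ of $t$-letters in $g$ and $h$.

If $b=0$, then $g=s^a$ and $h=s^{a'}$, so $\nu_T(g,h)\leq1$. If moreover $\ell=0$, then $a+a'=0$ and $\nu_T(g,h)=0$. This settles the base case.

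Let $b\geq1$. As in Section~\ref{sec:planar}, take a planar surface $P$ whose boundary words are the cyclic reductions of $\kappa(g)$, of $\kappa(h)$, and of $\ell$ separable elements, with trivial words omitted. By Lemma~\ref{lem:corners}, $P$ has at most $6\ell$ singular corners. By Lemma~\ref{lem:markers}, its boundary carries $12b$ disjoint occurrences of markers and their inverses.

Suppose first that each of these occurrences has a singular corner between two of its letters. Then $12b\leq6\ell$. Deleting a $t$-letter from a word multiplies it by an element of $T$, and deleting all $t$-letters from $gh$ leaves a power of $s$. Hence
\[
\nu_T(g,h)\leq|gh|_T\leq b+1\leq2b\leq\ell.
\]

Otherwise, by Lemma~\ref{lem:corners}, some occurrence of a marker $\mu_{i,j}$ is partnered letter by letter with an occurrence of $\mu_{i,j}^{-1}$. By Lemma~\ref{lem:markers}, these occurrences come from a letter $t_i$ and a letter $t_i^{-1}$, each belonging to $g$ or $h$. Let $\gamma$ be the arc joining the first letter of $\mu_{i,j}$ to the last letter of $\mu_{i,j}^{-1}$. Its two endpoints correspond to the same point of the path $c_i$. Split $c_i=c'c''$ at that point, as a path in the rose. Recall that the map to the rose is constant on $\gamma$.

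\medskip
\noindent\textbf{Case 1: Both ends of $\gamma$ lie on one boundary component.}
By symmetry, and after a cyclic permutation, we may write $g=t_iut_i^{-1}v$, where the displayed letters are the two found above. Since $P$ is planar, $\gamma$ cuts it into two planar surfaces. Their new boundary loops are homotopic to $c''\kappa(u)(c'')^{-1}$ and $(c')^{-1}\kappa(v)c'$, so they represent the conjugacy classes of $\kappa(u)$ and $\kappa(v)$. The other boundary components of $P$ are divided between the two surfaces. According to which surface receives $\kappa(h)$, we obtain
\[
\nu_{\mathrm{sep}}(\kappa(u),\kappa(h))+\nu_{\mathrm{sep}}(\kappa(v),1)\leq\ell
\quad\text{or}\quad
\nu_{\mathrm{sep}}(\kappa(u),1)+\nu_{\mathrm{sep}}(\kappa(v),\kappa(h))\leq\ell.
\]
(If $h=1$, both hold.) Each pair appearing here has fewer than $b$ $t$-letters. By induction, either $\nu_T(u,h)+|v|_T\leq\ell$ or $|u|_T+\nu_T(v,h)\leq\ell$. Applying \eqref{eq:triangle} to $g=(t_iut_i^{-1})v$ gives $\nu_T(g,h)\leq\ell$.

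\medskip
\noindent\textbf{Case 2: The ends of $\gamma$ lie on different boundary components.}
By symmetry, and after cyclic permutations, we may write $g=ut_i$ and $h=t_i^{-1}v$. Cutting along $\gamma$ gives a connected planar surface on which these two boundary components have merged into a loop homotopic to
\[
\big(c''\kappa(u)c'\big)\big((c')^{-1}\kappa(v)(c'')^{-1}\big).
\]
This loop represents the conjugacy class of $\kappa(uv)$, so $\nu_{\mathrm{sep}}(\kappa(uv),1)\leq\ell$. By induction, $\nu_T(g,h)\leq|gh|_T=|uv|_T\leq\ell$.
\end{proof}

\subsection{Step 3: The Hamming graph}
We identify the vertices of $\Ham$ with the finitely supported integer sequences $a=(a_1,a_2,\ldots)$ satisfying $a_1=1$. The purpose of the fixed coordinate is to prevent conjugation from creating shortcuts. Let $d_{\Ham}(a,a')$ be the number of coordinates in which $a$ and $a'$ differ, and define
\[
g(a)=t_0\,(t_1s^{a_1}t_1^{-1})(t_2s^{a_2}t_2^{-1})(t_3s^{a_3}t_3^{-1})\cdots\in E.
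\]

\begin{lemma}\label{lem:hamming}
We have $\nu_T(g(a)^{-1},g(a'))\geq d_{\Ham}(a,a')$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{eq:product}
c\,g(a')\,c^{-1}=g(a)\,\sigma_1\cdots\sigma_\ell,\qquad c\in E,\quad \sigma_1,\ldots,\sigma_\ell\in T.
\end{equation}
Let $m$ be the number of factors $\sigma_j$ that are conjugate to powers of $s$. Let $J$ be the set of $i\geq1$ such that some $\sigma_j$ is conjugate to $t_i^{\pm1}$. For $i\geq1$, the exponent sum of $t_i$ is zero in both $g(a)$ and $g(a')$, so each $i\in J$ accounts for at least two factors. Thus $\ell\geq m+2|J|$, and it is enough to prove that $m\geq d_{\Ham}(a,a')-2|J|$.

Let $A$ be the free abelian group with basis $\{\tau_i\mid i\geq1,\ i\notin J\}$, and set $\tau_i=0$ for $i\in J\cup\{0\}$. Let $\Z^{(A)}$ be the group of finitely supported functions $A\to\Z$, on which $A$ acts by translation, and let $\delta_\tau$ be the indicator function of $\tau\in A$. Map $E$ to $\Z^{(A)}\rtimes A$ by $s\mapsto\delta_0$ and $t_i\mapsto\tau_i$. The image of $g(a)$ is
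\[
f_a=\sum_{i\geq1}a_i\delta_{\tau_i}\in\Z^{(A)}.
\]
Each of the $m$ factors conjugate to a power of $s$ maps to a function supported at one point, and the other factors map to the identity. By \eqref{eq:product}, the translate of $f_{a'}$ by some $\tau\in A$ differs from $f_a$ at no more than $m$ points.

If $\tau=0$, comparing values at the basis elements $\tau_i$ gives $m\geq d_{\Ham}(a,a')-|J|$.

Suppose that $\tau\neq0$. Both $f_a$ and $f_{a'}$ are supported on the set $B$ consisting of $0$ and the basis of $A$. This set is affinely independent, so $\tau$ is a difference of two of its elements in at most one way. Hence $|B\cap(B+\tau)|\leq1$. Counting the symmetric difference of the two supports gives
\[
m\geq|\supp f_a|+|\supp f_{a'}|-2\geq|\supp a|+|\supp a'|-2-2|J|.
\]
Since $a_1=a_1'=1$, we have $d_{\Ham}(a,a')\leq|\supp a|+|\supp a'|-2$, and the lemma follows.
\end{proof}

\hammingtheorem*

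\begin{proof}
Send $a$ to $[\kappa(g(a))]$, which lies in $\comp$ by \eqref{eq:component}. Changing one coordinate of $a$ multiplies $g(a)$ by a conjugate of a power of $s$, and so multiplies $\kappa(g(a))$ by an element of $N\cap\Csep$. Therefore
\[
d_\Gamma([\kappa(g(a))],[\kappa(g(a'))])\leq d_{\Ham}(a,a').
\]
The reverse inequality follows from \eqref{eq:distance}, Proposition~\ref{prop:lower}, and Lemma~\ref{lem:hamming}. A map that preserves distances between vertices extends over the edges to an isometric embedding.
\end{proof}

\subsection{Step 4: Edit distance}
Fix $k\geq1$ and regard $u\in\{0,1\}^k$ as a positive word of length $k$ in $t_1$ and $t_2$. Define $h(u)=t_0t_3^ku\in E$.

\begin{lemma}\label{lem:edit}
We have $\nu_T(h(u)^{-1},h(v))\geq\ed(u,v)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the left side. Since $\ed(u,v)\leq k$, we may assume that $\ell<k$. Apply the retraction $E\to\langle t_1,t_2,t_3\rangle$ that kills the other basis elements. We obtain a planar surface mapping to the rose with three petals, whose boundary words are $(t_3^ku)^{-1}$, $t_3^kv$, and at most $\ell$ single letters.

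No arc joins one of the first two boundary components to itself, because all the letters on such a component have the same sign. Thus, with at most $\ell$ exceptions in total, the letters of these two components have their partners on the opposite one. Fill in the remaining holes, so that the arcs joining these partners are disjoint arcs crossing an annulus. As $\ell<k$, one of them joins a letter $t_3^{-1}$ to a letter $t_3$. Cutting along this arc turns the annulus into a rectangle, so the other arcs match letters of $u$ with equal letters of $v$ in an order-preserving way. Deleting the unmatched letters, of which there are at most $\ell$, makes $u$ and $v$ equal.
\end{proof}

We use the following theorem of Krauthgamer and Rabani. That the distortion is unbounded, which is all we need, was first proved by Khot and Naor \cite{KN}.

\begin{thm}[\cite{KR}]\label{thm:KR}
Every embedding of $(\{0,1\}^k,\ed)$ in an $L^1$ space has bi-Lipschitz distortion $\Omega(\log k)$.
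\end{thm}

\edittheorem*

\begin{proof}
Put $f(u)=[\kappa(h(u))]$, which lies in $\comp$ by \eqref{eq:component}. The lower bound follows from \eqref{eq:distance}, Proposition~\ref{prop:lower}, and Lemma~\ref{lem:edit}. Inserting or deleting a letter of $u$ multiplies $\kappa(t_0t_3^ku)$ by a conjugate of $c_1^{\pm1}$ or $c_2^{\pm1}$, and a substitution is a deletion followed by an insertion. So \eqref{eq:upper} gives the upper bound.

Suppose that $\Phi$ is a quasi-isometric embedding of $\comp$ in an $L^1$ space $Y$, and let $V$ be the vertex set of $\comp$. Distinct vertices are at distance at least one, so $v\mapsto(\Phi(v),\delta_v)$ is a bi-Lipschitz embedding of $V$ in the $L^1$ space $Y\oplus_1\ell^1(V)$. Composing with $f$ embeds $(\{0,1\}^k,\ed)$ with distortion bounded independently of $k$. This contradicts Theorem~\ref{thm:KR}.
\end{proof}

\cayleycorollary*

\begin{proof}
Take $\Gamma=\rose_n$, so that $\kappa(s)=x_1$. The upper bounds in the last two theorems were obtained by multiplying the elements $\kappa(g(a))$ and $\kappa(h(u))$ themselves by separable elements, so they hold in $\Cay(\free_n,\Csep)$. The lower bounds also hold there, since passing to conjugacy classes does not increase distance. Thus $\Cay(\free_n,\Csep)$ contains $\Ham$ isometrically and has no quasi-isometric embedding in an $L^1$ space.

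If all the $a_i$ are restricted to $\{0,1\}$, then changing a coordinate multiplies $\kappa(g(a))$ by a conjugate of $x_1^{\pm1}$, which is primitive. Since $\Cprim\subset\Csep$, the infinite cube embeds isometrically in $\Cay(\free_n,\Cprim)$.

Identify $\free_\infty$ with $\langle t_1,t_2,\ldots\rangle$. The retraction killing $s$ and $t_0$ shows that its bi-invariant word norm is the restriction of $|\cdot|_T$. By Proposition~\ref{prop:lower} and \eqref{eq:upper},
\[
|g|_T\leq|\kappa(g)|_{\Csep}\leq(12n+15)|g|_T\qquad(g\in\free_\infty).
\]
Finally, as noted in \cite{Eastham,CDGPW}, the two Cayley graphs are bi-Lipschitz equivalent: if $w$ omits the element $x$ of some basis, then $w=(wx)x^{-1}$ is a product of two primitive elements. This gives the remaining statements for $\Cprim$.
\end{proof}

\section{Connectivity of the separability complex}\label{sec:connectivity}

Before proving Theorem~\ref{thm:quotient}, we give two direct counterexamples to Question~\ref{q:connected}. For a group $G$, we write $G^m$ for the subgroup generated by $m$th powers, and $\gamma_3(G)=[[G,G],G]$.

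\begin{example}
Let $N=\free_3^3\,\gamma_3(\free_3)$. By the description of free groups of exponent three due to Levi and van der Waerden \cite{LW}, the subgroup $N$ has index $3^6$, the quotient $N/\free_3^3$ has order three, and $\gamma_3(\free_2)\subset\free_2^3$. Suppose $w\in N$ lies in a free factor $H$ of rank two. Applying a retraction $\free_3\to H$ gives $w\in H^3\gamma_3(H)=H^3$. Hence every separable element of $N$ dies in $N/\free_3^3\cong\Z/3$. So $\rose_3$ has a regular cover of degree $729$ with disconnected separability complex.
\end{example}

\begin{example}
For any $n\geq2$, let $\Delta\to\rose_n$ be the cover with fundamental group $L=\free_n^2$ and deck group $(\Z/2)^n$. Let $U\subset\HH_1(\Delta;\Z/2)=L/L^2$ be the subspace fixed by the deck group. It is nonzero, since it contains the sum of all edges labeled $x_1$. Let $N\subset L$ be the preimage of $U$. Both $N$ and $L^2$ are characteristic in $\free_n$.

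A nonzero invariant cycle meets every vertex of $\Delta$, whereas a loop spelling a word in $x_1,\ldots,x_{n-1}$ misses at least half of the vertices. So $N\cap\langle x_1,\ldots,x_{n-1}\rangle\subset L^2$. Applying automorphisms gives $N\cap\Csep\subset L^2\subsetneq N$.
\end{example}

For the rest of the section, $\pi$ is as in Theorem~\ref{thm:quotient}. We need a characteristic subgroup that has small intersection with each $H_i$ but is still large enough to surject onto $G$. The following definition gives the notion of largeness that we use.

\begin{definition}
Let $Q$ be a finite nonabelian simple group. A normal subgroup $D$ of $\pi$ is \emph{$Q$-full} if $\psi(D)=Q$ for every surjective homomorphism $\psi\colon\pi\to Q$.
\end{definition}

Automorphisms of $\pi$ take $Q$-full subgroups to $Q$-full subgroups. If $D_1$ and $D_2$ are normal subgroups of a group $L$, and a homomorphism $\psi\colon L\to Q$ maps both onto $Q$, then
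\begin{equation}\label{eq:perfect}
\psi(D_1\cap D_2)\supset\psi([D_1,D_2])=[Q,Q]=Q.
\end{equation}
In particular, a finite intersection of $Q$-full subgroups is $Q$-full.

\subsection{Full subgroups with small intersections}

\begin{lemma}\label{lem:retraction}
Let $H$ be a finitely generated subgroup of infinite index in $\pi$. There are an element $g\in\pi$, a finite-index subgroup $L_0$ containing $H$ and $gHg^{-1}$, and a retraction $\rho\colon L_0\to H$ that kills $gHg^{-1}$.
\end{lemma}

\begin{proof}
We use two known results. First, if $H$ is a quasiconvex subgroup of infinite index in a torsion-free nonelementary hyperbolic group, then there is $g\neq1$ with $\langle H,g\rangle=H*\langle g\rangle$ \cite[Theorem 1]{Arzhantseva}. This applies here because finitely generated subgroups of $\pi$ are quasiconvex. It follows that $\langle H,gHg^{-1}\rangle=H*gHg^{-1}$.

Second, every finitely generated subgroup of $\pi$ is a retract of a subgroup of finite index. This follows from the theorems of Hall \cite{Hall} and Scott \cite{Scott}, and is proved for all limit groups in \cite{Wilton}. Choose a finite-index subgroup $L_0$ that retracts onto $H*gHg^{-1}$, and compose with the projection to $H$.
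\end{proof}

For $H=\langle x_1,\ldots,x_{n-1}\rangle<\free_n$, which is the case needed for Corollary~\ref{cor:free}, these citations are unnecessary. One can take $g=x_n$ and let $L_0$ be the index-two subgroup $H*x_nHx_n^{-1}*\langle x_n^2\rangle$.

\begin{lemma}\label{lem:full}
Let $H$ be a finitely generated subgroup of infinite index in $\pi$. There is a number $B(H)$ with the following property. If $Q$ is a finite nonabelian simple group with $|Q|>B(H)$, and $M$ is any finite-index normal subgroup of $\pi$, then there is a $Q$-full finite-index characteristic subgroup $D$ of $\pi$ with $D\cap H\subset M$.
\end{lemma}

\begin{proof}
Take $g$, $L_0$, and $\rho$ from Lemma~\ref{lem:retraction}. Let $L$ be the intersection of the conjugates of $L_0$, let $J=L\cap\ker\rho$, and let $\overline J\subset L$ be the normal closure of $J$ in $\pi$.

We claim that $\overline J$ has finite index. Since $g(H\cap L)g^{-1}\subset J$, we have $H\cap L\subset\overline J$. If $w\in L$ and $\rho(w)\in H\cap L$, then $w\rho(w)^{-1}\in J$, and so $w\in\overline J$. Thus $\overline J$ contains the finite-index subgroup $L\cap\rho^{-1}(H\cap L)$, as claimed. Put $B(H)=[\pi:\overline J]$.

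Suppose that $|Q|>B(H)$ and that $\psi\colon\pi\to Q$ is onto. Then $\psi(\overline J)$ is a nontrivial normal subgroup of $Q$, so it equals $Q$. Hence $\psi(L)=Q$ and $\psi(J)\neq1$. As $J$ is normal in $L$, it follows that $\psi(J)=Q$.

Now let $J'=L\cap\rho^{-1}(H\cap M)$. This is a finite-index normal subgroup of $L$ containing $J$, and $J'\cap H\subset M$ because $\rho$ is the identity on $H$. The subgroup $J'$ has finitely many conjugates in $\pi$. Each is normal in $L$, and each is mapped onto $Q$ by every surjection $\psi\colon\pi\to Q$. By \eqref{eq:perfect}, their intersection $D_0$ is a $Q$-full normal subgroup of finite index in $\pi$.

Since $\pi$ is finitely generated, the orbit of $D_0$ under $\Aut(\pi)$ is finite. The intersection $D$ of the subgroups in this orbit is characteristic, of finite index, and $Q$-full. Finally, $D\cap H\subset J'\cap H\subset M$.
\end{proof}

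\subsection{Surjections onto a finite group}
The next lemma produces a single homomorphism to $G$ that remains surjective on every full subgroup, whatever its index. The use of commutators resembles the wreath product arguments for subgroups of free profinite groups in \cite{Haran}.

\begin{lemma}\label{lem:labels}
Let $G$ be a finite group. Let $\psi\colon\free_2\to Q$ be a surjection onto a finite group with $[Q:\langle\psi(x_1)\rangle]>|G|$, and let $K'\subset\ker\psi$ be a finite-index normal subgroup of $\free_2$. There is a homomorphism $\theta'\colon K'\to G$ such that $\theta'([D',K'])=G$ for every subgroup $D'$ of $\free_2$ with $\psi(D')=Q$.
\end{lemma}

\begin{proof}
Let $\Delta\to\rose_2$ be the cover with fundamental group $K'$. Its edges labeled $x_1$ form disjoint circles, each of length $e$, where $e$ is the order of $x_1$ in $\free_2/K'$. These circles correspond to the left cosets of $\langle x_1\rangle K'$ in $\free_2$, and $\free_2$ permutes them by deck transformations. The set of circles maps equivariantly onto $Q/\langle\psi(x_1)\rangle$. So if $\psi(D')=Q$, then every $D'$-orbit of circles has more than $|G|$ members. In particular, there are more than $|G|$ circles.

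Choose distinct circles $C_g$, one for each $g\in G$. Assign the value $g$ to one oriented edge of $C_g$, and assign the identity to all other edges of $\Delta$. Multiplying values along based loops defines a homomorphism $\theta'\colon K'\to G$.

Let $\psi(D')=Q$ and $g\in G$. Choose $a\in\free_2$ labeling a path from the basepoint to $C_g$, and put $w=ax_1^ea^{-1}\in K'$. Then $\theta'(w)$ is conjugate to $g$. Choose $d\in D'$ so that $dC_g$ is none of the $|G|$ chosen circles. The loop $dwd^{-1}=(da)x_1^e(da)^{-1}$ travels to $dC_g$, goes around it once, and returns along the same path. Hence $\theta'(dwd^{-1})=1$. The commutator $wdw^{-1}d^{-1}\in[D',K']$ therefore maps to a conjugate of $g$.

Thus the subgroup $\theta'([D',K'])$ meets every conjugacy class of $G$. A finite group is not the union of the conjugates of a proper subgroup, so this subgroup is $G$.
\end{proof}

\subsection{Construction of the covers}

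\quotienttheorem*

\begin{proof}
Let $Q$ be the alternating group of degree $m\geq5$, where $m>|G|$ and $|Q|>B(H_i)$ for all $i$. Every proper subgroup of $Q$ has index at least $m$. Choose surjections $\eta\colon\pi\to\free_2$ and $\psi\colon\free_2\to Q$. After shrinking $K$, we may assume that it is a finite-index characteristic subgroup of $\pi$ contained in $\ker(\psi\circ\eta)$.

Apply Lemma~\ref{lem:labels} to $K'=\eta(K)$ to obtain $\theta'$, and put $\theta=\theta'\circ\eta\colon K\to G$. Let $M$ be a finite-index characteristic subgroup of $\pi$ contained in $\ker\theta$. Apply Lemma~\ref{lem:full} to each $H_i$ and intersect the resulting subgroups. This gives a $Q$-full finite-index characteristic subgroup $D$ with $D\cap H_i\subset M$ for all $i$. Let $N=D\cap K$, which is characteristic and of finite index.

Since $D$ is $Q$-full, $\psi(\eta(D))=Q$. As $N\supset[D,K]$, Lemma~\ref{lem:labels} gives
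\[
\theta(N)\supset\theta'([\eta(D),K'])=G.
\]
On the other hand, for every $\varphi\in\Aut(\pi)$ and every $i$,
\[
N\cap\varphi(H_i)=\varphi(N\cap H_i)\subset\varphi(M)=M\subset\ker\theta.
\]
So the restriction of $\theta$ to $N$ has the required properties.
\end{proof}

\freecorollary*

\begin{proof}
The set $\Csep$ is the union of the images of $\langle x_1,\ldots,x_{n-1}\rangle$ under $\Aut(\free_n)$. Apply Theorem~\ref{thm:quotient} with $G=A\times\Z/2^k$, taking $K$ to be the fundamental group of the given cover, and let $\Gamma$ correspond to $N$. Since $G$ is abelian, the surjection $N\to G$ factors through
\[
V=\HH_1(\Gamma;\Z)/\HH_1\sep(\Gamma;\Z).
\]
This proves the statement about $A$.

Conjugation by $\free_n$ acts on $V/2^kV$ by automorphisms. Hence the order of the image of $w\in N$ in $V/2^kV$ depends only on the vertex $[w]$, and it is equal at adjacent vertices. Since $V/2^kV$ surjects onto $\Z/2^k$, each of the orders $1,2,\ldots,2^k$ occurs. So $\SC(\Gamma)$ has at least $k+1$ components.
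\end{proof}

We call a closed curve on $\Sigma$ \emph{nonfilling} if it can be homotoped off an essential nonperipheral simple closed curve, or off an essential properly embedded arc. Under a convention that omits the arcs, $\HH_1\nf$ can only become smaller, and the corollary below still holds.

\surfacecorollary*

\begin{proof}
Up to homeomorphism of $\Sigma$, there are finitely many essential nonperipheral simple closed curves and essential arcs. Cut $\Sigma$ along a representative of each type in turn, and let $H_1,\ldots,H_r<\pi_1(\Sigma)$ be the fundamental groups of all the components that arise. Each $H_i$ is finitely generated. It is a vertex group of an HNN extension or of a nontrivial amalgam equal to $\pi_1(\Sigma)$, so it has infinite index. Every element representing a nonfilling curve lies in $\varphi(H_i)$ for some $i$ and some automorphism $\varphi$.

Apply Theorem~\ref{thm:quotient} with $G=A$ and with $K$ the fundamental group of the given cover, and let $\widetilde\Sigma$ correspond to $N$. The surjection $N\to A$ factors through $\HH_1(\widetilde\Sigma;\Z)$ and vanishes on $\HH_1\nf(\widetilde\Sigma;\Z)$.
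\end{proof}

The cover in Theorem~\ref{thm:quotient} depends on the finite group $G$, so our argument leaves the following question open.

\begin{question}
Let $n\geq3$ and let $N$ be a finite-index normal subgroup of $\free_n$. Can the subgroup generated by $N\cap\Csep$ have infinite index?
\end{question}

\begin{thebibliography}{BGKM16}

\bibitem[Arz01]{Arzhantseva}
G.~N. Arzhantseva, \emph{On quasiconvex subgroups of word hyperbolic groups}, Geom. Dedicata \textbf{87} (2001), 191--208.

\bibitem[BST05]{BST}
V.~Bardakov, V.~Shpilrain, and V.~Tolstykh, \emph{On the palindromic and primitive widths of a free group}, J. Algebra \textbf{285} (2005), 574--585.

\bibitem[BPS23]{BPS}
M.~Boggi, A.~Putman, and N.~Salter, \emph{Generating the homology of covers of surfaces}, arXiv:2305.13109.

\bibitem[BGKM16]{BGKM}
M.~Brandenbursky, \'S.~R. Gal, J.~K\k{e}dra, and M.~Marcinkowski, \emph{The cancellation norm and the geometry of bi-invariant word metrics}, Glasg. Math. J. \textbf{58} (2016), 153--176.

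\bibitem[BM19]{BM}
M.~Brandenbursky and M.~Marcinkowski, \emph{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface groups}, Comment. Math. Helv. \textbf{94} (2019), no.~4.

\bibitem[CW11]{CW}
D.~Calegari and A.~Walker, \emph{Isometric endomorphisms of free groups}, New York J. Math. \textbf{17} (2011), 713--743.

\bibitem[CDG$^+$25]{CDGPW}
S.~Chu, G.~Domat, C.~Gao, A.~Prasanna, and A.~Wright, \emph{The infinite dimensional geometry of conjugation invariant generating sets}, arXiv:2506.18618.

\bibitem[Cul81]{Culler}
M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem[Eas24]{Eastham}
B.~Eastham, \emph{Separable homology of graphs and the separability complex}, arXiv:2401.01320.

\bibitem[FH16]{FH}
B.~Farb and S.~Hensel, \emph{Finite covers of graphs, their primitive homology, and representation theory}, New York J. Math. \textbf{22} (2016), 1365--1391.

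\bibitem[Hal49]{Hall}
M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem[Har99]{Haran}
D.~Haran, \emph{Free subgroups of free profinite groups}, J. Group Theory \textbf{2} (1999), 307--317.

\bibitem[Ken12]{Kent}
A.~E. Kent, contribution to \emph{Homology generated by lifts of simple curves}, MathOverflow (2012), \url{https://mathoverflow.net/q/86938}.

\bibitem[KN06]{KN}
S.~Khot and A.~Naor, \emph{Nonembeddability theorems via Fourier analysis}, Math. Ann. \textbf{334} (2006), 821--852.

\bibitem[Klu23]{Klukowski}
A.~Klukowski, \emph{Simple closed curves, non-kernel homology and Magnus embedding}, arXiv:2304.13196.

\bibitem[KS16]{KS}
T.~Koberda and R.~Santharoubane, \emph{Quotients of surface groups and homology of finite covers via quantum representations}, Invent. Math. \textbf{206} (2016), 269--292.

\bibitem[KR09]{KR}
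R.~Krauthgamer and Y.~Rabani, \emph{Improved lower bounds for embeddings into $L_1$}, SIAM J. Comput. \textbf{38} (2009), 2487--2498.

\bibitem[LW33]{LW}
F.~Levi and B.~L. van der Waerden, \emph{\"Uber eine besondere Klasse von Gruppen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 154--158.

\bibitem[MP19]{MP}
J.~Malestein and A.~Putman, \emph{Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$}, Duke Math. J. \textbf{168} (2019), 2701--2726.

\bibitem[Pol18]{Polymath}
D.~H.~J. Polymath, \emph{Homogeneous length functions on groups}, Algebra Number Theory \textbf{12} (2018), 1773--1786.

\bibitem[SS14]{SS}
L.~Sabalka and D.~Savchuk, \emph{On the geometry of the edge splitting complex}, Groups Geom. Dyn. \textbf{8} (2014), 565--598.

\bibitem[Sco78]{Scott}
P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565.

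\bibitem[Sta99]{Stallings}
J.~R. Stallings, \emph{Whitehead graphs on handlebodies}, Geometric group theory down under (Canberra, 1996), de Gruyter, 1999, 317--330.

\bibitem[Wil08]{Wilton}
H.~Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. \textbf{18} (2008), 271--303.

\end{thebibliography}

\end{document}
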